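\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\uP}{\underline{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\rm\'et}}
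\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\mathrel{:=}}

\begin{document}

\title{Sharp Intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraically trivial cycles of codimension two on any
proper scheme in characteristic zero have a universal regular quotient, a
commutative algebraic group which may have an additive factor. Over $\C$ it
is given by the Abel--Jacobi map. For \'etale Chow groups the universal
quotient exists in every codimension. For schemes defined over $\Qb$ it is
again given by the Abel--Jacobi map, and we describe its formal Hodge
structure. Over $\C$ this comparison can fail in codimension three.
\end{abstract}

\maketitle

On a smooth projective complex variety the Abel--Jacobi map sends the
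algebraically trivial cycles of codimension $p$ onto an abelian variety.
Murre \cite{Mu} (see also \cite{Ka}) proved that for $p=2$ this abelian
variety has a purely algebraic definition: it is the target of the universal
regular homomorphism. With singularities the target acquires an additive
factor, already for a cuspidal cubic, and mixed Hodge structures no longer
describe it. The appropriate Hodge theory is that of Barbieri-Viale
\cite{FHT}, whose realization $T_{\oint}$ is an equivalence between Laumon's
1-motives over $\C$ and torsion free formal Hodge structures of level $\leq 1$.

In \cite{THS} he proposes that such 1-motives should arise as universal
regular quotients of Chow groups which are not homotopy invariant, and that
they should be visible in a ``sharp'' cohomology. This is known at the two
ends. For divisors one has the Picard scheme. For zero-cycles one has the
Albanese group of Esnault, Srinivas and Viehweg \cite{ESV} and its versions
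with modulus \cite{KR}, \cite{BiS}. In intermediate codimension the existence
theorems that we know of have no additive factors. Besides Murre's, they are
Geisser's \cite[3.5]{G} for \'etale Chow groups of smooth projective varieties
and Kohrita's \cite{Ko} for motivic cohomology with compact supports.

Here we treat all codimensions and all singularities. Let $k$ be an
algebraically closed field of characteristic zero. Let $\X=(X,Y)$ consist of
a proper $k$-scheme and a closed subscheme. Neither has to be reduced, and $Y$
may be empty or may serve as a modulus. Let $\CH^p(\X)$ be the motivic
cohomology of Elmanto and Morrow \cite{EM} in degree $2p$ and weight
$p\geq 1$, and let $\CH^p_L(\X)$ be its \'etale (Lichtenbaum) version. The two
agree rationally. For $X$ smooth and $Y=\emptyset$ the first is the usual Chow
group. For $k=\C$ put
$$H\df H^{2p-1}(\X^{\an},\Z(p))/\text{torsion},\qquad
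V\df H^{2p-1}(\X,L\Omega^{<p}_{/\C}).$$
Let $V^0$ be the kernel of $V\to H_{\C}/F^0$, and let $V^h$ be the kernel of
the map $V\to H^{2p-1}(\X,L\Omega^{<p-1}_{/\C})$. We call $J^p(\X)\df V/H$ the
\emph{sharp intermediate Jacobian}.

\subsection*{Theorem}{\em Let $A^p$ be the algebraically trivial part of
either $\CH^p_L(\X)$, with $p$ arbitrary, or $\CH^p(\X)$, with $p\leq 2$ or
$p\geq\dim X$.
\begin{itemize}
\item[(A)] There is a universal regular homomorphism $A^p\to\Ab^p(\X)$ to a
connected commutative algebraic group.
\item[(B)] Let $k=\C$. The Abel--Jacobi map $A^p\to J^p(\X)$ is a regular
homomorphism onto an algebraic group $J^p_a(\X)$. The maps
$$A^p\longrightarrow\Ab^p(\X)\stackrel{\rho}{\longrightarrow}J^p_a(\X)$$
are bijective on torsion, and the kernel of $\rho$ is a vector group. Moreover
$\rho$ is an isomorphism in each of the following cases:
\begin{itemize}
\item[(i)] $p\leq 2$;
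\item[(ii)] $p\geq\dim X$ and $p>\dim Y$;
\item[(iii)] $\X$ is defined over $\Qb$.
\end{itemize}
\item[(C)] If $k=\C$ and $\X$ is defined over $\Qb$, then
$T_{\oint}(\Ab^p(\X))$ is the largest formal Hodge substructure of level
$\leq 1$ in $(H,V)$ which is horizontal and motivic. In particular the
additive factor of $\Ab^p(\X)$ is $V^0\cap V^h$.
\item[(D)] There is a product of four plane cubics over $\C$ for which $\rho$
is not injective when $p=3$.
\end{itemize}}
\medskip

In (C), \emph{horizontal} means that the vector space lies in $V^h$.
\emph{Motivic} means that the lattice is spanned, rationally, by images of the
first homology of varieties under correspondences in Voevodsky's category.
The latter is a condition on the homotopy invariant theory only. So over
$\Qb$ the sharp form of the generalized Hodge conjecture in level one is
reduced to its homotopy invariant form, and for the additive factor it is
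proved.

From Murre we take the idea of bounding a semi-abelian quotient by torsion,
and the passage from a bound to a universal object goes back to H.~Saito
\cite{Sa}. Torsion says nothing about additive factors. To bound them we show
that they come from classes connected by affine lines. These classes are
parametrized by a space of absolute differential forms, a global form of the
``typical piece'' of \cite{CHWW}. That space is usually infinite dimensional,
but regularity forces a homomorphism to kill the multiples of
$\Omega^1_{k/\Q}$ in it, and what remains has finite dimension.

Section 1 proves (A). Section 2 proves the other three statements.

\section{Universal regular homomorphisms}

\subsection{Paradigm}\label{par}
A \emph{group} $G$ is a connected commutative algebraic group over $k$. Its
additive factor is $V(G)$, and $G_{\times}\df G/V(G)$ is semi-abelian. A
\emph{parameter variety} $T$ is a smooth connected affine $k$-variety, and a
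\emph{curve} is one of dimension one. Complexes are taken in the derived
$\infty$-category. For a presheaf of complexes $E$ we put
$E(\X\times T)\df\fib(E(X\times T)\to E(Y\times T))$. Differential forms are
taken over $\Q$ unless another base is shown.

Let $S$ be of finite type over a field of characteristic zero. Let $P_{\Q}(S)$
be its Hodge-completed derived de Rham cohomology, with the Hodge filtration
$F$, and let $\uP_{\Q}$ be the cdh sheafification of this filtered presheaf.
Put
\begin{align*}
N^j(S)&\df\fib\big(R\Gamma(S,\textstyle\bigwedge^jL_{S/\Q})\to
R\Gamma_{\cdh}(S,\Omega^j)\big),\\
N^{<p}(S)&\df\fib\big(R\Gamma(S,L\Omega^{<p})\to
R\Gamma_{\cdh}(S,\Omega^{<p})\big).
\end{align*}
Thus $N^{<p}$ has a finite filtration with quotients $N^j[-j]$, $0\leq j<p$.
We write $N^j_k$ and $N^{<p}_k$ for the same complexes formed relative to $k$.

The motivic complex $\Z(p)$ of \cite{EM} sits in a natural cartesian square
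\begin{equation}\label{square}
\begin{CD}
\Z(p)(S)@>>>F^pP_{\Q}(S)\\
@VVV @VVV\\
\Z(p)^{\cdh}(S)@>>>F^p\uP_{\Q}(S)
\end{CD}
\end{equation}
and the vertical fibres are $N^{<p}(S)[-1]$; see \cite[\S 1.2]{EM}. Here
$\Z(p)^{\cdh}$ is Voevodsky's motivic cohomology, represented in his category
of motives. It is $\Aff^1$-invariant and commutes with filtered colimits of
rings.

Since $N^{<p}$ is rational, $\Z(p)/m=\Z(p)^{\cdh}/m$, and this maps to \'etale
cohomology. Define
$$\Z(p)_L\df\fib\big(\Z(p)\otimes\Q\to R\Gamma_{\et}(-,\Q/\Z(p))\big).$$
On smooth varieties this is Lichtenbaum cohomology. The cofibre of
$N^{<p}[-1]\to\Z(p)_L$ is again $\Aff^1$-invariant. We write $\CH^p$,
$\CH^p_L$ and $\CH^p_{\cdh}$ for $H^{2p}$ of $\Z(p)$, $\Z(p)_L$ and
$\Z(p)^{\cdh}$.

\begin{lemma}\label{kun}
Regard $N^*\df\bigoplus_jN^j$ as a complex of graded modules over the forms on
the ground field. Let $\X_0$ be a pair over a subfield $k_0\subseteq k$, and
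let $T=\Spec R$ be a parameter variety. Then
\begin{gather*}
H^qN^*(\X_0\times_{k_0}T)=H^qN^*(\X_0)\otimes_{\Omega^*_{k_0}}\Omega^*_R,\\
N^*_k(\X)\simeq N^*(\X)\otimes^L_{\Omega^*_k}k.
\end{gather*}
\end{lemma}

\begin{proof}
The derived exterior algebra of the cotangent complex commutes with derived
pushouts. This gives both formulas for derived forms, with derived tensor
products. For cdh forms, both sides satisfy descent for abstract blow-ups. By
resolution of singularities and induction on the dimension we may therefore
assume that the scheme is smooth. Then cdh and Zariski cohomology of forms
agree \cite[2.5]{CHW}. Finally, $\Omega^*_R$ is free over $\Omega^*_{k_0}$,
because the sequence
$$0\to R\otimes_{k_0}\Omega^1_{k_0}\to\Omega^1_R\to\Omega^1_{R/k_0}\to 0$$
is split exact.
\end{proof}

\begin{defn}
Let $\cF$ be a contravariant functor from parameter varieties to abelian
groups. For $z\in\cF(T)$ and $t\in T(k)$ let $z_t\in\cF(k)$ be the
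restriction. The \emph{algebraically trivial part} $A\subseteq\cF(k)$ is
generated by all differences $z_t-z_{t'}$. Let $U\subseteq A$ be the subgroup
of the differences $w_1-w_0$ with $w\in\cF(\Aff^1)$.

A homomorphism $\phi:A\to G(k)$ is \emph{regular} if
$t\mapsto\phi(z_t-z_{t_0})$ is a morphism $T\to G$ for all $T$, $z$ and $t_0$.
It is \emph{universal} if every regular homomorphism factors through it by a
unique homomorphism of algebraic groups.
\end{defn}

Two points of $T$ lie on an irreducible curve, so curves suffice to generate
$A$. For a curve $C$, a class $z\in\cF(C)$ and a divisor $\delta=\sum n_t[t]$
on $C$, we put $z(\delta)\df\sum n_tz_t$. In 1.2 and 1.3 the functor $\cF(T)$
is $\CH^p(\X\times T)$ or $\CH^p_L(\X\times T)$, with no restriction on $p$.

\subsection{Additive classes}
Put $W(T)\df H^pN^{p-1}(\X\times T)$, an $\cO(T)$-module. The last step of the
filtration of $N^{<p}$ gives a natural map
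$$\varepsilon:W(T)\to H^{2p-1}N^{<p}(\X\times T)\to\cF(T).$$
Write $W\df W(\Spec k)$ and
$$\overline W\df W/\,\Omega^1_k\cdot H^pN^{p-2}(\X).$$

\begin{lemma}\label{U}
We have $U=\varepsilon(W)$, so that $U$ is divisible. The $k$-vector space
$\overline W$ has finite dimension.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate of $\Aff^1$. For $w\in W$ the family
$\varepsilon(tw)$ joins $0$ to $\varepsilon(w)$. Hence
$\varepsilon(W)\subseteq U$.

Conversely let $w\in\cF(\Aff^1)$. The class $w-w_0$ dies in the
$\Aff^1$-invariant theory, so it lifts to
$y\in H^{2p-1}N^{<p}(\X\times\Aff^1)$. For a $\Q$-algebra $R$, integration in
$t$ from $0$ to $1$ is a null-homotopy of
$$i_1^*-i_0^*:\Omega^{<p}_{R[t]}\to\Omega^{<p-1}_R.$$
This homotopy is natural in $R$. It therefore passes to derived forms, and
also to cdh forms by the reduction used in \ref{kun}. So $y_1-y_0$ dies in
$H^{2p-1}N^{<p-1}(\X)$ and comes from $W$. Hence
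$w_1-w_0\in\varepsilon(W)$.

For the last claim choose a model $\X_0$ over a finitely generated field
$k_0$. By \ref{kun}, $\overline W$ is a quotient of
$H^pN^{p-1}(\X_0)\otimes_{k_0}k$. Since $\Omega^1_{k_0}$ has finite dimension,
the complexes $\bigwedge^jL_{X_0/\Q}$ and $\bigwedge^jL_{Y_0/\Q}$ are bounded
above with coherent cohomology. By properness their cohomology groups have
finite dimension. The same holds for cdh forms, by resolution of
singularities.
\end{proof}

\begin{lemma}\label{lin}
Let $\phi:A\to G(k)$ be regular. Then $\phi\varepsilon$ induces a $k$-linear
map $\overline W\to V(G)$.
\end{lemma}

\begin{proof}
Let $w\in W$. The family $\varepsilon(tw)$ shows that
$c\mapsto\phi\varepsilon(cw)$ is a morphism $\G_a\to G$. It is additive, so it
lands in $V(G)$, and it is linear because the characteristic is zero.

Now let $w'\in H^pN^{p-2}(\X)$. The element $dt\cdot w'\in W(\Aff^1)$
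restricts at $t=c$ to $dc\cdot w'$, where $dc\in\Omega^1_k$. So
$c\mapsto\phi\varepsilon(dc\cdot w')$ is also a linear map $k\to V(G)$. It
vanishes at $c=1$, hence everywhere.
\end{proof}

\subsection{Reciprocity}
We do not use transfers for $\Z(p)$ on singular schemes. The following
rational descent property replaces them.

\begin{lemma}\label{desc}
Let $C'\to\Aff^1$ be a finite map of curves which is generically Galois with
group $\Gamma$. Then $\cF(\Aff^1)\otimes\Q\cong(\cF(C')\otimes\Q)^{\Gamma}$.
The same holds for $\CH^p_{\cdh}$.
\end{lemma}

\begin{proof}
Taking $\Gamma$-invariants is exact on $\Q$-vector spaces. So it is enough to
prove the analogous statement, in all degrees, for $\Z(p)^{\cdh}\otimes\Q$ and
for each $N^j$. For the first, use the finite correspondence from $\Aff^1$ to
$C'$ given by the transposed graph. For $N^j$, by \ref{kun} it suffices to
know that $\Omega^*(C')^{\Gamma}=\Omega^*(\Aff^1)$. Filtering by the powers of
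$\Omega^1_k$ reduces this to functions and to $1$-forms relative to $k$, where
it is standard.
\end{proof}

\begin{lemma}\label{rec}
Let $C$ be a curve with smooth completion $\overline C$, and let
$z\in\cF(C)$. If a rational function $f$ takes the value $1$ at every point of
$\overline C\setminus C$, then a positive multiple of $z(\dv f)$ lies in $U$.
The same holds for $\CH^p_{\cdh}$, where $U=0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. Put $g\df f/(f-1)$. Then
$C_1\df g^{-1}(\Aff^1)$ is contained in $C$ and is finite over $\Aff^1$, and
$\dv f=g^*[0]-g^*[1]$. Let $\pi:C'\to C_1$, of degree $e$, be a Galois closure
of $C_1\to\Aff^1$, and let $\Gamma$ be the group of $C'$ over $\Aff^1$.

By \ref{desc} there are $m\geq1$ and $w\in\cF(\Aff^1)$ whose pull-back to $C'$
is $m\sum_{\gamma\in\Gamma}\gamma^*\pi^*z$. If $x\in C'$ lies over
$s\in\Aff^1$, then $\sum_\gamma[\pi\gamma x]=e\,g^*[s]$. Hence
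$w_s=me\,z(g^*[s])$, and $me\,z(\dv f)=w_0-w_1$.
\end{proof}

A \emph{modulus} on $C$ will always have support equal to
$\overline C\setminus C$. We use the following facts about generalized
Jacobians \cite{Se}. A pointed morphism from $C$ to a group factors through
$J_{\fm}$ for some modulus $\fm$. The points of $V(J_{\fm})$ are the classes
of the divisors $\dv f$ with $f$ as in \ref{rec}. For $\fm'\geq\fm$ the map
$J_{\fm'}\to J_{\fm}$ is surjective with connected kernel.

\begin{propose}\label{onto}
The image of a regular homomorphism $\phi:A\to G(k)$ is a closed connected
subgroup. If $\phi$ is surjective, then $V(G)=\phi(U)$, and $\phi$ maps the
torsion of $A$ onto the torsion of $G$.
\end{propose}

\begin{proof}
The image is generated by images of curves through the origin. So it is closed
and connected, and finitely many families $z_i\in\cF(C_i)$ generate it. If
$\phi$ is surjective, we obtain a surjective homomorphism
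\begin{equation}\label{Pi}
\psi:\Pi\df\prod_iJ_{\fm_i}\to G,\qquad
\psi\big((\delta_i)_i\big)=\phi\Big(\sum_iz_i(\delta_i)\Big).
\end{equation}
A surjection of groups is surjective on additive factors and on torsion
points. By \ref{rec}, every point of $V(G)=\psi(V(\Pi))$ has a positive
multiple in $\phi(U)$. By \ref{U} and \ref{lin}, $\phi(U)$ is a linear
subspace of $V(G)$. So the two are equal.

Let $g\in G(k)$ be torsion. Lift it to a torsion point $(\delta_i)$ of $\Pi$,
and put $x\df\sum z_i(\delta_i)$. By \ref{rec} we have $mx\in U$ for some
$m\geq1$. Since $U$ is divisible, $mx=mu$ with $u\in U$. Then $x-u$ is
torsion. The point $\phi(u)=g-\phi(x-u)$ is torsion and lies in $V(G)$, so it
is zero. Thus $\phi(x-u)=g$.
\end{proof}

\subsection{Construction}
We need one more finiteness statement.

\begin{lemma}\label{BL}
Suppose that $p\leq2$ or $p\geq\dim X$. Then the maps
$$H^{2p-1}(\Z(p)(\X)/m)\to H^{2p-1}_{\et}(\X,\Z/m(p)),\qquad
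\CH^p(\X)\to\CH^p_L(\X)$$
are injective.
\end{lemma}

\begin{proof}
Let $\Delta_m$ be the cofibre of $\Z(p)/m\to R\Gamma_{\et}(-,\Z/m(p))$. The
two kernels are quotients of $H^{2p-2}\Delta_m(\X)$ and of its colimit over
$m$. On smooth varieties the Beilinson--Lichtenbaum theorem \cite{V}
identifies $\Delta_m$ with the truncation in degrees $>p$ of the direct image
of $\Z/m(p)$ on the Nisnevich site. It vanishes in dimension $\leq p$, by the
affine Lefschetz theorem. By cdh descent, $\Delta_m(\X)$ lies in degrees $>p$,
and it vanishes if $\dim X\leq p$. Finally, $2p-2\leq p$ when $p\leq2$.
\end{proof}

\begin{proof}[Proof of {\rm (A)}]
Fix a prime $\ell$. The group $\CH^p_L(\X)[\ell]$ is a quotient of the finite
group $H^{2p-1}_{\et}(\X,\Z/\ell(p))$. With \ref{BL} it follows that $A[\ell]$
is finite in all the cases of the Theorem. Let $\phi:A\to G(k)$ be regular and
surjective. By \ref{U}, \ref{lin} and \ref{onto},
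$$\dim V(G)\leq\dim\overline W,\qquad
\dim G_{\times}\leq\dim_{\Z/\ell}A[\ell].$$
For the second inequality, note that the $\ell$-primary torsion of $G$ has
corank at least $\dim G_{\times}$ and is a quotient of that of $A$.

So we can choose $\phi$ with $\dim G$ maximal. Fix $\psi:\Pi\to G$ as in
\eqref{Pi}. Consider a surjective regular homomorphism $\phi':A\to G'(k)$
together with a map $G'\to G$ carrying $\phi'$ to $\phi$. This map is an
isogeny. The families $z_i$ define $\prod J_{\fm'_i}\to G'$ for some
$\fm'_i\geq\fm_i$. The kernel of $\prod J_{\fm'_i}\to\Pi$ is connected and
maps to the finite kernel of $G'\to G$, so it maps to zero. Thus $\psi$ lifts
to a surjection $\Pi\to G'$. Consequently the degree of $G'\to G$ is at most
the number of components of $\ker\psi$.

Choose $\phi'$ of maximal degree. For any regular $\phi''$, the image of
$(\phi',\phi'')$ maps to $G'$ by an isogeny of degree one. So $\phi''$ factors
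through $\phi'$, and the factorization is unique because $\phi'$ is
surjective. We put $\Ab^p(\X)\df G'$.
\end{proof}

\begin{cor}
If $\dim X\leq3$, the algebraically trivial part of $K_0(X,Y)$ has a universal
regular homomorphism.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{EM}, $K$-theory has a natural filtration with quotients
$\Z(p)[2p]$, which splits rationally. This gives \ref{desc} for $K_0$. The
fibre of $K\to KH$ is rational, so it is the sum of the $N^{<p}[2p-1]$. Hence
\ref{U} and \ref{lin} hold with $\bigoplus_pH^pN^{p-1}(\X)$ in place of $W$.
This sum is finite, since $H^qN^j(\X)=0$ for $q>\dim X+2$.

The group $K_0(X,Y)[\ell]$ is a quotient of $K_1(X,Y;\Z/\ell)$. The latter is
built from subquotients of the groups $H^{2p-1}(\Z(p)(\X)/\ell)$, and it is
finite because \ref{BL} applies to every $p$. The proofs of \ref{rec},
\ref{onto} and (A) use nothing else.
\end{proof}

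\section{The formal Hodge structure}

\subsection{Paradigm}\label{par2}
From now on $k=\C$. Let $P$ and $\uP$ be the analogues of $P_{\Q}$ and
$\uP_{\Q}$ relative to $\C$, and put $B(S)\df R\Gamma(S^{\an},\Z(p))$. The
complexes underlying $P$ and $\uP$ are both $B\otimes\C$, multiplicatively
\cite{Bh}. For proper schemes and pairs, the filtration of $\uP$ is strict and
induces Deligne's Hodge filtration \cite{D}. For a parameter variety $T$ the
map
\begin{equation}\label{PT}
P(\X)\otimes_{\C}\Omega^{\bullet}_{/\C}(T)\to P(\X\times T)
\end{equation}
is an equivalence on graded pieces and on underlying complexes. It is
therefore an equivalence on each $F^j$. The same holds for $\uP$. Put
$$\Z(p)_{\sharp}\df\fib(B\to P/F^p),\qquad
\Z(p)_{\flat}\df\fib(B\to\uP/F^p).$$

On smooth varieties, Beilinson's regulator is a map of complexes of sheaves
from $\Z(p)$ to the Deligne--Beilinson complex; see \cite{LW}. Forgetting the
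logarithmic condition and using cdh descent, we get
$\Z(p)^{\cdh}\to\Z(p)_{\flat}$. Its component in $F^p\uP$ is the map induced
by the bottom arrow of \eqref{square}. Indeed, on smooth varieties $\Z(p)$ has
cohomology sheaves in degrees $\leq p$ and $\Omega^{\geq p}$ has them in
degrees $\geq p$. A map between them is thus determined by its effect on
symbols, and both maps are $d\log$. Since
$\Z(p)_{\sharp}=\Z(p)_{\flat}\times_{F^p\uP}F^pP$, the square \eqref{square}
yields a regulator
$$r:\Z(p)\to\Z(p)_{\sharp}.$$
On the fibres over $\Z(p)^{\cdh}\to\Z(p)_{\flat}$ it is the natural map
$N^{<p}[-1]\to N^{<p}_{\C}[-1]$. As
$\Z(p)_{\sharp}\otimes\Q/\Z=B\otimes\Q/\Z$ is \'etale cohomology, $r$ extends
to $\Z(p)_L$. The extension is an equivalence after tensoring with $\Q/\Z$.

Let $v:H_{\C}\to V$ be the natural map. Its composite with $V\to H_{\C}/F^0$
is the projection. The weights of $H$ are negative, so $H$ is discrete in
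$H_{\C}/F^0$, and hence in $V$. Thus $J^p(\X)=V/H$ is a complex Lie group. It
is a subgroup of $H^{2p}\Z(p)_{\sharp}(\X)$. For all $n$ and $j$ the map
$H^n(P(\X)/F^j)\to H^n(\uP(\X)/F^j)$ is surjective, since Betti cohomology
surjects onto the target. Therefore $H^{2p-1}N_{\C}^{<j}(\X)$ injects into
$H^{2p-1}(P(\X)/F^j)$, and
\begin{equation}\label{V0}
V^0=H^{2p-1}N^{<p}_{\C}(\X).
\end{equation}
The pair $(H,V)$ is a derived version of the sharp cohomology of \cite{Ma};
compare also \cite{BlS}.

\begin{defn}
A \emph{substructure} of $(H,V)$ is a pair $(\Lambda,L)$ of the following
kind. The lattice $\Lambda\subseteq H$ is a saturated mixed Hodge substructure
with types among $(-1,0)$, $(0,-1)$ and $(-1,-1)$. The subspace $L\subseteq V$
contains $v(\Lambda)$, and its image in $H_{\C}/F^0$ is $\Lambda_{\C}/F^0$.
The substructure is \emph{horizontal} if $L\subseteq V^h$.
\end{defn}

Filter $L$ by $L^0\df L\cap V^0$ and by the inverse image $L^1$ of
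$W_{-2}\Lambda_{\C}$. Then $(\Lambda,L)$ is a formal Hodge structure of level
$\leq1$. By the theorem of \cite{FHT} it is
$T_{\oint}(G)=(H_1(G),\Lie G)$ for a unique group $G$, with $G(\C)=L/\Lambda$
and $V(G)=L^0$. Note also that
\begin{equation}\label{span}
L=v(\Lambda_{\C})+L^0.
\end{equation}

\subsection{The Abel--Jacobi map}
Let $\cF$ be $\CH^p$ or $\CH^p_L$. For $z\in\cF(T)$, the slant product with
the Betti class of $z$ is a map
$$\gamma_z:H_1(T^{\an},\Z)\to H.$$
It is a morphism of mixed Hodge structures, because rationally it is the
realization \cite{Hu}, \cite{LW} of a morphism of Voevodsky motives. Lemmas
\ref{int} and \ref{curve} also hold for $\CH^p_{\cdh}$, with $\uP$ in place of
$P$. In that case $V$ is replaced by $H_{\C}/F^0$ and $V^0$ by zero.

\begin{lemma}\label{int}
For $z\in\cF(T)$ there is a closed algebraic form
$\omega_z\in V\otimes\Omega^1_{/\C}(T)$ with periods $v\gamma_z$ such that
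$$r(z_t)-r(z_{t'})=\int_{t'}^t\omega_z\ \in J^p(\X).$$
\end{lemma}

\begin{proof}
Put $Q\df P(\X)/F^p$. By \eqref{PT}, the map
$F^pP(\X\times T)\to Q\otimes\Omega^{\bullet}_{/\C}(T)$ factors through
$Q\otimes\Omega^{\geq1}_{/\C}(T)$, naturally in $T$. Let $S^{\bullet}$ denote
smooth singular cochains. Then $\Z(p)_{\sharp}(\X\times T)$ maps to the fibre
of
$$\big(B(\X)\otimes S^{\bullet}(T,\Z)\big)\oplus
\big(Q\otimes\Omega^{\geq1}_{/\C}(T)\big)\longrightarrow
Q\otimes S^{\bullet}(T,\C),$$
where the map on the second summand is integration. When $T$ is a point this
fibre is $\Z(p)_{\sharp}(\X)$.

Represent $B(\X)$ by a bounded complex of finitely generated free groups, and
represent $Q$ by its cohomology. The image of $r(z)$ is a cocycle
$(b,\omega,h)$ with $\delta h=v(b)-\int\omega$. The component of $\omega$ in
$V\otimes\Omega^1_{/\C}(T)$ is closed. Evaluate the cocycle relations on a
path $\sigma$ from $t'$ to $t$. They say that $(b_t-b_{t'},h_t-h_{t'})$ is, up
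to signs, the coboundary of $b(\sigma)$ plus $(0,\int_{\sigma}\omega)$. On a
loop they say that $\int_{\sigma}\omega=v(b(\sigma))$. So this component of
$\omega$ is the required form, once the sign of the inclusion of $J^p(\X)$ is
fixed accordingly.
\end{proof}

Thus $r$ restricts to a map $\AJ:A\to J^p(\X)$. By construction and
\eqref{V0}, $\AJ\circ\varepsilon$ is, up to sign, the composite
\begin{equation}\label{AJe}
W\to\overline W\to W_{\C}\df H^pN^{p-1}_{\C}(\X)\to V^0\subseteq J^p(\X).
\end{equation}

\begin{lemma}\label{curve}
Let $C$ be a curve and $z\in\cF(C)$. Modulo $V^0$, the values of $\omega_z$
span the same subspace of $H_{\C}/F^0$ as the image of $\gamma_z$.
\end{lemma}

\begin{proof}
Let $\fm$ be a modulus bounding the poles of $\omega_z$. Then $\omega_z$ is
the pull-back of an invariant form on $J_{\fm}$, that is, of a linear map
$g_z:\Lie J_{\fm}\to V$. This map extends $v\gamma_z$ on
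$H_1(J_{\fm})=H_1(C)$. By \ref{int} it induces the homomorphism
$\delta\mapsto\AJ(z(\delta))$ on $J_{\fm}(\C)$.

By \ref{U} and \eqref{AJe} we have $\AJ(U)\subseteq V^0$. Hence \ref{rec}
gives $g_z(V(J_{\fm}))\subseteq V^0+v(H_{\Q})$. A complex subspace which is
countable modulo $V^0$ lies in $V^0$, so $g_z(V(J_{\fm}))\subseteq V^0$. It
remains to note that $H_1(C)$ spans $\Lie J_{\fm}/V(J_{\fm})$.
\end{proof}

\begin{propose}\label{alg}
There is a substructure $(\Lambda,L)$ such that $\AJ(A)=L/\Lambda$. It is the
same for $\CH^p$ and for $\CH^p_L$. If $J^p_a(\X)$ denotes the corresponding
algebraic group, then $\AJ:A\to J^p_a(\X)$ is regular.
\end{propose}

\begin{proof}
Let $z$ range over the families parametrized by curves. Let $L$ be the sum of
the images of the $g_z$, and let $\Lambda$ be the saturation of the sum of the
images of the $\gamma_z$. These depend only on $\cF\otimes\Q$. By \ref{curve}
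they form a substructure. Since $H/\Lambda$ has negative weights,
$L\cap v(H)=v(\Lambda)$. Hence $\AJ(A)=L/\Lambda$. Call this group $G$.

For regularity we follow an idea of \cite{ESV}. Let $z\in\cF(T)$ and put
$f(t)\df\AJ(z_t-z_{t_0})$. By \ref{int}, $f$ is a holomorphic map $T\to G$
with differential $\omega_z$. So $\omega_z$ has values in $L$, and $\gamma_z$
has values in $\Lambda$. By \cite[10.1.3]{D}, $\gamma_z$ comes from a
homomorphism from the semi-abelian Albanese variety of $T$ to $G_{\times}$.
This gives a pointed morphism $\bar f:T\to G_{\times}$. On every curve mapping
to $T$ it agrees with $f$ modulo $V(G)$, by the proof of \ref{curve}. Hence it
does so on all of $T$.

Since $T$ is affine, $\bar f$ lifts to a morphism $f':T\to G$. The map $f-f'$
is a holomorphic function with values in $V(G)$, and its differential is
algebraic. By Grothendieck's comparison theorem, an algebraic form without
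periods is the differential of an algebraic function. So $f-f'$, and hence
$f$, is algebraic.
\end{proof}

\subsection{Comparison}
The next lemma extends an argument known for smooth varieties \cite{RS}.

\begin{lemma}\label{tors}
The regulator is injective on the torsion of $\CH^p_L(\X)$.
\end{lemma}

\begin{proof}
This torsion is the image of $H^{2p-1}(\X,\Q/\Z(p))$. The kernel of the
composite map to $H^{2p}\Z(p)_{\sharp}(\X)$ is the image of
$H^{2p-1}(\Z(p)_{\sharp}(\X)\otimes\Q)$. The latter maps to
$H^{2p-1}(\X,\Q/\Z(p))$ through $H_{\Q}\cap F^0$. This intersection is zero
because the weights of $H$ are negative.
\end{proof}

\begin{proof}[Proof of {\rm (B)}]
Let $\phi:A\to\Ab^p(\X)$ be the universal homomorphism. By \ref{alg} there is
a surjection $\rho$ with $\rho\phi=\AJ$. By \ref{onto}, both $\phi$ and $\AJ$
are surjective on torsion. By \ref{BL} and \ref{tors}, $\AJ$ is injective on
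torsion. So $\phi$ and $\rho$ are bijective on torsion. A torsion free
commutative algebraic group over $\C$ is a vector group, so $\ker\rho$ is one.

By \ref{U}, \ref{lin} and \ref{onto}, the linear map
$\theta:\overline W\to V(\Ab^p(\X))$ induced by $\phi\varepsilon$ is
surjective. We must show, in the three cases, that $\theta$ kills the kernel
of the map $\overline W\to V^0$ of \eqref{AJe}. Consider the diagram with
exact rows
$$\begin{CD}
H^{2p-2}N^{<p-1}(\X)@>{\partial}>>W@>>>H^{2p-1}N^{<p}(\X)\\
@V{\beta}VV @VVV @VVV\\
H^{2p-2}N_{\C}^{<p-1}(\X)@>>>W_{\C}@>>>V^0.
\end{CD}$$
The top row shows that $\varepsilon\partial=0$. It is therefore enough to
prove two statements:
\begin{itemize}
\item[(a)] $\overline W\to W_{\C}$ is injective;
\item[(b)] the image of $\beta$ spans its target over $\C$.
\end{itemize}
Indeed, an element of the kernel of $\overline W\to V^0$ is then a complex
linear combination of elements in the image of $\partial$, and $\theta$ is
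linear.

\emph{Case} (i). We have $N^0=N^0_{\C}$. This gives (b) for $p\leq 2$, and (a)
for $p=1$. For $p=2$, (a) follows from the triangle
\begin{equation}\label{KS}
N^0(\X)\otimes_{\C}\Omega^1_{\C}\to N^1(\X)\to N^1_{\C}(\X),
\end{equation}
which is the weight one part of the second formula of \ref{kun}.

\emph{Case} (ii). Let $S$ have dimension $d$. Its Zariski and cdh
cohomological dimensions are at most $d$, and the map
$H^d(S,\Omega^j)\to H^d_{\cdh}(S,\Omega^j)$ is surjective \cite[2.6]{CHW}.
Thus $H^qN^j(S)=0$ for $q>d$. Our hypotheses then give $H^qN^*(\X)=0$ for
$q>p$. By \ref{kun} the same holds for $N^*_{\C}(\X)$, and
$$H^pN^*_{\C}(\X)=H^pN^*(\X)\otimes_{\Omega^*_{\C}}\C.$$
In weight $p-1$ this gives (a). The vanishing also shows that
$H^pN^{p-2}_{\C}(\X)$ surjects onto the target of $\beta$. So the formula in
weight $p-2$ gives (b).

\emph{Case} (iii). Let $\X_0$ be a model over $\Qb$. As $\Omega^1_{\Qb}=0$,
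Lemma \ref{kun} gives
\begin{equation}\label{Qb}
\overline W=H^pN^{p-1}(\X_0)\otimes_{\Qb}\C=W_{\C},\qquad
N_{\C}^{<j}(\X)=N^{<j}(\X_0)\otimes_{\Qb}\C.
\end{equation}
The first formula gives (a) and the second gives (b).
\end{proof}

\subsection{Horizontal substructures}
Let $H^{\mot}\subseteq H_{\Q}$ be the span of the images of the maps
$\gamma_z$, for all $T$ and all $z\in\CH^p_{\cdh}(\X\times T)$. A substructure
is \emph{motivic} if its lattice lies in $H^{\mot}$. In this subsection $\X$
has a model $\X_0$ over $\Qb$. We write $P$ and $\uP$ for $P(\X)$ and
$\uP(\X)$. By the definition of $V^h$,
\begin{equation}\label{hor}
v^{-1}(V^h)=\text{the image of }H^{2p-1}(F^{p-1}P)\to H_{\C}.
\end{equation}

\begin{lemma}\label{lift}
Let $C$ be a curve over $\Qb$ and let $z\in\CH^p_{\cdh}(\X_0\times C)$ vanish
at a point $t_0\in C(\Qb)$. If $v\gamma_z$ has values in $V^h$, then $z$ lifts
to $\CH^p(\X_0\times C)$.
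\end{lemma}

\begin{proof}
The obstruction lies in $H^{2p}N^{<p}(\X_0\times C)$. As in \eqref{Qb}, this
group injects into $H^{2p}N^{<p}_{\C}(\X\times C_{\C})$. The image of the
obstruction there is the obstruction to lifting the de Rham class of $z$ from
$H^{2p}F^p\uP(\X\times C_{\C})$ to $H^{2p}F^pP(\X\times C_{\C})$. We show that
this class lifts.

Let $\fn\subset\cO(C_{\C})$ be the ideal of $t_0$, and let $E$ be a complement
of $d\fn$ in $\Omega^1_{/\C}(C_{\C})$. Then $E\cong H^1(C_{\C},\C)$. As a
filtered complex, the de Rham complex of $C_{\C}$ is
$\C\oplus E[-1]\oplus[\fn\to d\fn]$. By \eqref{PT}, the group
$H^{2p}F^pP(\X\times C_{\C})$ is therefore
$$H^{2p}(F^pP)\ \oplus\ H^{2p-1}(F^{p-1}P)\otimes E\ \oplus\
H^{2p-1}(\gr_F^{p-1}P)\otimes d\fn.$$
There is a compatible decomposition for $\uP$. In it, the second and third
summands are $F^{-1}H_{\C}\otimes E$ and $(F^{-1}H_{\C}/F^0)\otimes d\fn$.

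Let $I\subseteq H_{\C}$ be the span of the image of $\gamma_z$. The first
component of the class of $z$ is its value at $t_0$, which is zero. The second
is $\gamma_z$ itself, so it lies in $I\otimes E$. The third is the
$d\fn$-component of the form $\omega_z$ of \ref{int}. By \ref{curve} it lies
in the image of $I\otimes d\fn$. By hypothesis and \eqref{hor}, $I$ lifts to
$H^{2p-1}(F^{p-1}P)$. So the second and third components both lift.
\end{proof}

\begin{proof}[Proof of {\rm (C)}]
By (B), $T_{\oint}(\Ab^p(\X))$ is the substructure $(\Lambda,L)$ of
\ref{alg}. It is clearly motivic.

We first compute $L^0$. By \ref{U}, \ref{onto} and \eqref{AJe}, it is the
image of $\overline W$ in $V^0$. By \eqref{Qb} this is the image of $W_{\C}$,
which is the kernel of $V^0\to H^{2p-1}N^{<p-1}_{\C}(\X)$. The last group
injects into $H^{2p-1}(P/F^{p-1})$, as we saw in \ref{par2}. Hence
$$L^0=V^0\cap V^h.$$

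For a curve $C$, the map from $F^p(P\otimes\Omega^{\bullet}_{/\C}(C))$ to
$P\otimes\Omega^{\bullet}_{/\C}(C)$ factors through
$F^{p-1}P\otimes\Omega^{\bullet}_{/\C}(C)$. So $v\gamma_z$ has values in $V^h$
for every $z\in\cF(C)$, by \eqref{hor}. By \eqref{span}, $(\Lambda,L)$ is
horizontal.

Let $(\Lambda',L')$ be horizontal and motivic. Then $L'\cap V^0\subseteq L^0$.
By \eqref{span} it remains to prove that $\Lambda'\subseteq\Lambda$.

Taking products of parameter varieties and sums of families, we find a single
$z\in\CH^p_{\cdh}(\X\times T)$ such that the image of $\gamma_z$ spans
$H^{\mot}$. The ring $\cO(T)$ is a filtered union of smooth $\Qb$-algebras,
and $z$ is defined over one of them. So we may assume that $T$ and $z$ are
defined over $\Qb$. Let $a:T\to G$ be a pointed Albanese map to a semi-abelian
variety over $\Qb$. Then $\gamma_z=\gamma a_*$ for a morphism of mixed Hodge
structures $\gamma:H_1(G,\Q)\to H_{\Q}$ with image $H^{\mot}$. Replace $T$ by a
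power, and replace $z$ and $a$ by the sums of their pull-backs from the
factors. This preserves the relation $\gamma_z=\gamma a_*$, and for a large
power it makes $a$ surjective.

By \cite[10.1.3]{D}, $\gamma^{-1}(\Lambda'_{\Q})=H_1(G',\Q)$ for a
semi-abelian subvariety $G'$ of $G_{\C}$. It is defined over $\Qb$, being the
closure of its torsion points. Choose finitely many irreducible curves over
$\Qb$ through the origin which generate $G'$. As $a$ is surjective, each of
them is dominated by a curve $C_i\to T$ over $\Qb$. The product of the
generalized Jacobians of the $C_i$ surjects onto $G'$, so the groups
$H_1(C_i,\Q)$ span $H_1(G',\Q)$.

Let $z_i$ be the restriction of $z$ to $C_i$, minus its value at a rational
point. The images of the $\gamma_{z_i}$ span $\Lambda'_{\Q}$. Since
$v(\Lambda')\subseteq V^h$, Lemma \ref{lift} lifts each $z_i$ to $\CH^p$.
Hence $\Lambda'\subseteq\Lambda$.
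\end{proof}

\subsection{Conclusion}
We are left with (D). Absolute forms are a known obstruction to the existence
of cycles on singular varieties, since Bloch's letter in
\cite[Appendix A]{J}. Here they produce an additional regular homomorphism.

\begin{example}
Let $E$ be a complex elliptic curve with transcendental invariant $j$. Let
$E'$ be an elliptic curve over $\Q$, and let $D$ be the cuspidal cubic over
$\Q$. Put
$$Z\df E\times_{\Q}E'\times_{\Q}E',\qquad X\df Z\times_{\Q}D,\qquad
Y\df\emptyset,\qquad p\df3.$$

\emph{A regular homomorphism.} Let $\xi$ generate
$H^1N^0(D)=H^1(D,\cO_D)$. If $t$ is a parameter at the cusp on the
normalization $\mathbb{P}^1$, we may take for $\xi$ the boundary of $t$. Then
$d\xi$ maps to the boundary of $dt$ in $H^1(D,\Omega^1_D/\text{torsion})$.
This class is not zero, because $dt$ does not come from $D$ and
$H^0(\mathbb{P}^1,\Omega^1)=0$. Choose a linear form $\mu$ on
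$H^1(D,L_{D/\Q})$ with $\mu(d\xi)=1$. Put
$$M\df H^2(Z,\Omega^2)/\,\Omega^1_{\C}\cdot H^2(Z,\Omega^1).$$
It has finite dimension over $\C$, by the argument of \ref{U}. Consider the
maps
\begin{multline*}
\CH^3_L(X\times T)\to H^3(X\times T,\textstyle\bigwedge^3L_{/\Q})\to
H^2(Z\times T,\Omega^2)\otimes_{\Q}H^1(D,L_{D/\Q})\\
\stackrel{\mu}{\longrightarrow}H^2(Z\times T,\Omega^2)\to
M\otimes_{\C}\cO(T).
\end{multline*}
The first comes from the top arrow of \eqref{square}, and the second is a
K\"unneth projection. The last is reduction modulo forms of positive degree on
$T$, using the formula of \ref{kun} for $Z$. All are natural in $T$. So they
define a regular homomorphism $\phi:A^3\to M$.

\emph{A class that it detects.} Let $E_0$ be a model of $E$ over $\Q(j)$, and
let $\omega$ be a non-zero invariant differential on it. The sheaf of absolute
$2$-forms on $E_0$ is $\Omega^1_{\Q(j)}\otimes\Omega^1_{E_0/\Q(j)}$, so
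$\eta\df dj\wedge\omega$ is a well defined element of $H^0(E,\Omega^2)$. The
Kodaira--Spencer class of $E$ is not zero, hence
$H^0(E,\Omega^1)=\Omega^1_{\C}$. Thus
$\eta\notin\Omega^1_{\C}\cdot H^0(E,\Omega^1)$. Let $\alpha$ generate
$H^2(E'\times E',\cO)$. By the K\"unneth formula, $x\df\eta\times\alpha$ is
not zero in $M$.

Put $w\df x\times\xi\in H^3N^2(X)=W$. Then $\varepsilon(w)\in A^3$ by \ref{U}.
Its class in $H^3(X,\bigwedge^3L_{/\Q})$ is given by the connecting map of the
Hodge filtration, so it is
$$\pm\,dw=\pm\,dx\times\xi\pm x\times d\xi.$$
The K\"unneth projection kills the first term. Therefore
$\phi\varepsilon(w)=\pm x\neq0$. On the other hand $\eta$ dies in the forms
relative to $\C$, so $\AJ(\varepsilon(w))=0$ by \eqref{AJe}. Thus $\phi$ does
not factor through $\AJ$. This proves (D) and completes the proof of the
Theorem.
\end{example}

\begin{remark}
For $p=2$ and any $\X$ over $\C$, the triangle \eqref{KS} and the proof of (B)
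compute the additive factor of $\Ab^2(\X)$. It is the image in $V^0$ of the
kernel of the Kodaira--Spencer map
$$H^2N^1_{\C}(\X)\to H^3N^0(\X)\otimes_{\C}\Omega^1_{\C}.$$
If $\X$ is defined over $\Qb$, Hodge theory also determines the maximal torus.
Indeed, every Hodge class in $H^3(\X,\Q(1))$ comes from
$\Z(1)^{\cdh}\otimes\Q$, since the derived Albanese functor is compatible with
the Hodge realization \cite[\S15]{BVK}. Multiplying by the coordinate of
$\G_m$ shows that these classes lie in $H^{\mot}$. So by (C) the cocharacters
of $\Ab^2(\X)$ are exactly the morphisms $\Z(1)\to H$ whose image dies in
$H^3(\X,\cO)$.
\end{remark}

\begin{remark}
Two questions are not settled here. First, we do not identify $H^{\mot}$ in
general. For a smooth projective variety, the assertion that it is the largest
substructure of level $\leq1$ is Grothendieck's generalized Hodge conjecture;
for the singular case compare \cite{BV}. Second, for the ordinary groups
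$\CH^p$ with $3\leq p<\dim X$ we make no claim of existence. In that range
\ref{U}, \ref{lin} and \ref{onto} still bound the additive factor of every
regular quotient by $\dim\overline W$, so only the semi-abelian part is left
uncontrolled.
\end{remark}

\end{document}
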